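\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\bX}{\mathbf X}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\re}{Re}
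\DeclareMathOperator{\id}{id}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Banach representations of oligomorphic groups]{Banach representations
of oligomorphic groups and a Roelcke precompact group that is not of type I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Tsankov's classification of the irreducible unitary representations
of oligomorphic groups to continuous representations on reflexive, and more
generally Asplund, Banach spaces. Each irreducible representation lies between
the $\ell^1$-induction and the $c_0$-induction of a representation of a finite
quotient of an open subgroup. All representations on such spaces are generated
by irreducibles exactly when the group is Eberlein; in general, this fails even
on Hilbert space. We also show that the classification does not extend to
arbitrary Roelcke precompact Polish groups, by constructing one that is not of
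type~I.
\end{abstract}

\maketitle

\section{Introduction}

The representation theory of a compact group depends very little on the space on
which the group acts: in any Banach space, the irreducible representations are
the unitary ones, and they generate all other representations. Both facts are
proved by integrating over the group. For non-compact groups, the unitary dual
may be a poor guide. For example, the irreducible unitary representations of the
automorphism group of a locally finite regular tree are all admissible, while its
irreducible Banach representations need not be (Monod~\cite{Mo}).

Among the groups without a Haar measure, a natural substitute for the compact
ones is the class of \emph{Roelcke precompact} groups, those $G$ in which every
neighborhood $U$ of the identity satisfies $G = UFU$ for some finite $F$. It
includes the \emph{oligomorphic} groups, that is, the permutation groups of a
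countable set with finitely many orbits on $n$-tuples for each $n$. Generalizing
Lieberman's theorem for $S_\infty$ \cite{Li}, Tsankov
\cite[Theorems~1.3 and~4.2]{Ts} proved that each unitary representation of a
Roelcke precompact subgroup of $S_\infty$ is a sum of irreducibles, and that these
are induced from finite quotients of open subgroups.

This theorem has since been carried over to scattered interpretable Hilbert
spaces by Chevalier and Hrushovski~\cite{CH}, and to dissociated permutation
groups by Barritault, Jahel, and Joseph~\cite{BJJ1, BJJ2}. Those results concern
unitary representations and rest on orthogonality. Reflexive and Asplund spaces
enter the work of Ben Yaacov, Ibarluc\'ia, and Tsankov \cite{BT, Ib1, BIT} through
the algebras of matrix coefficients and the associated compactifications. For
general Roelcke precompact Polish groups, Ibarluc\'ia~\cite{Ib3} established
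property~(T), and pointed out that no classification of their unitary
representations was available.

We examine the two restrictions in Tsankov's theorem: that the representation is
unitary, and that the group is a subgroup of $S_\infty$. The first can be removed
to a large extent, while the second cannot be dropped.

\begin{defn}
Let $G$ be a Roelcke precompact subgroup of $S_\infty$. A \emph{parameter} is a
pair $(H, \sigma)$, where $H \leq G$ is an open subgroup equal to its own
commensurator, and $\sigma$ is an irreducible unitary representation of $H$ whose
kernel is open and of finite index in $H$. Consider the functions $u$ from $G$ to
the space of $\sigma$ such that $u(gh) = \sigma(h)^{-1}u(g)$ for $h \in H$. We
write $\ell^p(H, \sigma)$ and $c_0(H, \sigma)$ for the spaces of those $u$ for which
$gH \mapsto \|u(g)\|$ is in $\ell^p(G/H)$ and in $c_0(G/H)$, respectively; $G$ acts
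on them by left translation. A representation of $G$ on a Banach space $E$ is a
\emph{completion of $(H, \sigma)$} if there are bounded, injective intertwiners
with dense range
\[
\ell^1(H, \sigma) \longrightarrow E \longrightarrow c_0(H, \sigma)
\]
whose composition is the inclusion.
\end{defn}

Thus $\ell^2(H, \sigma) = \Ind_H^G(\sigma)$ is one completion among many. A Banach
space is \emph{Asplund} if all of its separable subspaces have separable duals.
Reflexive spaces and $c_0$ are examples. Our main result is the following.

\begin{theorem} \label{th:main}
Let $G$ be a Roelcke precompact, closed subgroup of $S_\infty$, and let $\pi$ be a
representation of $G$ on a non-zero Asplund space. Then:
\begin{enumerate}
\item $\pi$ is irreducible iff it is a completion of some parameter, and the
parameter is then unique up to conjugacy;
\item in any case, $\pi$ has an irreducible subquotient.
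\end{enumerate}
\end{theorem}

In particular, in an irreducible representation, every open subgroup has a
finite-dimensional space of fixed vectors. Tsankov's theorem is the unitary case
(see the end of Section~\ref{s:irred}). The assumption that $G$ is closed is only
a convenience, as representations extend to the closure.

Call a representation \emph{completely reducible} if it is the closed linear span
of its irreducible subrepresentations. One would like to replace (ii) by complete
reducibility, and we determine exactly when this is possible. A group is
\emph{Eberlein} if each of its weakly almost periodic functions is a uniform limit
of matrix coefficients of unitary representations.

\begin{theorem} \label{th:cr}
For a Roelcke precompact, closed subgroup $G$ of $S_\infty$, the following are
equivalent:
\begin{enumerate}
\item every representation of $G$ on an Asplund space is completely reducible;
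\item every representation of $G$ on a reflexive space is completely reducible;
\item $G$ is Eberlein.
\end{enumerate}
Moreover, some closed oligomorphic group has a representation on a Hilbert space
that is not completely reducible, and hence is not similar to a unitary one.
\end{theorem}

The Eberlein groups in this class are characterized model-theoretically in
\cite{BIT}. They include the automorphism groups of all $\omega$-stable,
$\omega$-categorical structures, such as $S_\infty$ and $\GL(\infty, \mathbf F_q)$,
as well as $\Aut(\Q, <)$, $\Homeo(2^\N)$, and the automorphism group of the random
graph. For these groups, both halves of Tsankov's theorem therefore hold in all
Asplund spaces.

We turn to the second restriction. The group $\Aut^*(\mu)$ of non-singular
transformations of the interval is Roelcke precompact (see \cite{Ib3}). Twisting
its Koopman representation by imaginary powers of the Radon--Nikodym derivative
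gives a well-known continuous family of irreducibles, so direct sums cannot be
expected in general. The natural hope is that every Roelcke precompact Polish
group is of type~I, which is the usual condition for a unitary dual to be
classifiable (see \cite{BH}). This is false.

\begin{theorem} \label{th:typeI}
There is a Roelcke precompact Polish group that has unitary factor representations
of types $\mathrm{II}_\infty$ and $\mathrm{III}$. It also has a continuous family
$(\pi_w)_{w \in \T}$ of irreducible unitary representations such that
$\pi_w \cong \pi_{w'}$ iff $w$ and $w'$ lie in the same orbit of a fixed irrational
rotation.
\end{theorem}

The proof of Theorem~\ref{th:main} takes from \cite{Li, Ts} the idea of passing to
weak limits of an orbit, which is also central to \cite{CH}, and it uses the facts
about commensurators proved in \cite{Ts}. In place of the Hilbert space geometry,
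we use the Baire category theorem and finite-dimensional Hecke algebras, handled
as in the theory of $p$-adic groups. The group in Theorem~\ref{th:typeI} is a
variant of the randomized groups of Ibarluc\'ia~\cite{Ib2}, in which the random
group element is tied to the Radon--Nikodym derivative.

Section~\ref{s:wap} sets up the averaging projections and the Hecke algebras.
Theorems~\ref{th:main} and~\ref{th:cr} are proved in Sections~\ref{s:irred}
and~\ref{s:cr}. Section~\ref{s:typeI}, which is independent of the others,
contains the proof of Theorem~\ref{th:typeI}.

\subsection*{Notation}
Banach spaces are complex. A \emph{representation} of $G$ on $E$ is a homomorphism
$\pi \colon G \to \GL(E)$ with norm-continuous orbit maps. It is \emph{irreducible}
if $E \neq 0$ and the only closed invariant subspaces are $0$ and $E$. For
$V \leq G$, we write $E^V$ for the space of $V$-fixed vectors. The space of matrix
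coefficients of unitary representations of $G$ is denoted by $B(G)$. In
Sections~\ref{s:wap}--\ref{s:cr}, $G$ is a Roelcke precompact, closed subgroup of
$S_\infty$. Thus the open subgroups $V$ form a basis at the identity, and each
$V \backslash G / V$ is finite.

\section{Weakly almost periodic representations} \label{s:wap}

\subsection{Weak compactness of orbits}
A representation is \emph{weakly almost periodic} (WAP) if all of its orbits are
relatively weakly compact. This property passes to subrepresentations, quotients,
and finite sums. It is the only consequence of the Asplund hypothesis that we use,
so Theorem~\ref{th:main} will be proved for all WAP representations.

\begin{lemma} \label{l:bounded}
Every representation $\pi$ of $G$ is uniformly bounded.
\end{lemma}
\begin{proof}
If $g_n \to 1$, then $\sup_n \|\pi(g_n)\| < \infty$ by the Banach--Steinhaus
theorem. As $G$ is metrizable, $\pi$ is therefore bounded on some neighborhood $U$
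of $1$, and so on $G = UFU$.
\end{proof}

Replacing the norm by $\sup_g \|\pi(g)\xi\|$, we may assume from now on that
\emph{representations are isometric}. The lemma did not use that $G$ is closed,
and an isometric representation extends to the closure by uniform continuity. This
justifies the comment made after Theorem~\ref{th:main}.

The next lemma is immediate for reflexive spaces. For Asplund spaces, it is a
version for representations of Ibarluc\'ia's theorem that Asplund functions on $G$
are weakly almost periodic \cite{Ib1}. The argument is the usual one for counting
types in an unstable theory.

\begin{lemma} \label{l:asplund}
Every representation of $G$ on an Asplund space $E$ is WAP.
\end{lemma}
\begin{proof}
Let $X$ be the norm closure of an orbit, and suppose that $X$ is not relatively
weakly compact. By Grothendieck's criterion, there are $x_m \in X$ and $f_n$ in the
unit ball of $E^*$ for which the two iterated limits of $f_n(x_m)$ exist and differ.
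After multiplying the $f_n$ by a scalar of modulus $1$ and passing to subsequences,
we find $a < b$ such that $\re f_n(x_m) \leq a$ for $m < n$ and
$\re f_n(x_m) \geq b$ for $m \geq n$.

For $F \sub \Q$, let $D_F$ be the set of those $(y_q) \in X^\Q$ such that for every
$r \in \R$, some $f_r$ in the unit ball of $E^*$ satisfies
\[
\re f_r(y_q) \leq a \quad (q \in F,\ q < r), \qquad
\re f_r(y_q) \geq b \quad (q \in F,\ q \geq r).
\]
If $F$ is finite, $D_F$ is non-empty and $G$-invariant, and it is closed by weak$^*$
compactness. Since $G$ is Roelcke precompact, the metric space of orbit closures in
$X^\Q$ is compact \cite[Theorem~2.4]{BT}. Hence the sets $D_F$ with $F$ finite have
a common point $(y_q)$, which belongs to $D_\Q$ by weak$^*$ compactness again. If
$r < q < r'$, then $f_r$ and $f_{r'}$ differ by at least $b - a$ at $y_q$. So the
closed span of the $y_q$ has a non-separable dual, a contradiction.
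\end{proof}

\subsection{Fixed vectors and Hecke algebras}
Let $\pi$ be a WAP representation on $E$, and let $V \leq G$. By the theorem of
Ryll-Nardzewski, the weakly almost periodic functions on $V$ carry a two-sided
invariant mean $m$ (see \cite{BJM}). The closed convex hull of $\pi(V)\xi$ is weakly
compact, so it contains a vector $P_V\xi$ such that
\[
f(P_V\xi) = m\big(v \mapsto f(\pi(v)\xi)\big) \quad \text{for all } f \in E^*.
\]
The operator $P_V$ is a contractive projection onto $E^V$. It satisfies
$P_V\pi(v) = \pi(v)P_V = P_V$ for $v \in V$, and it is a weak operator limit of
convex combinations of elements of $\pi(V)$. We use the following consequences
freely.
\begin{itemize}
\item $P_V$ is constant on the closed convex hull of $\pi(V)\xi$, and $P_V\xi$ is the
only $V$-fixed point there.
\item $P_V$ preserves closed invariant subspaces, and commutes with bounded
intertwiners between WAP representations.
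\item $P_V\xi \to \xi$ as the open subgroup $V$ shrinks to $1$.
\item If $\pi$ is unitary, $P_V$ is the orthogonal projection.
\end{itemize}
For $V$ open, let $\mcA_V = \mcA_V(\pi)$ be the linear span of the operators
$P_V\pi(g)P_V$, $g \in G$. For $M \sub E$, let $E_M$ be the closed span of $\pi(G)M$.

\begin{lemma} \label{l:hecke}
Let $V \leq G$ be open.
\begin{enumerate}
\item $\mcA_V$ is a finite-dimensional algebra with unit $P_V$, and it contains $P_U$
for every subgroup $U \geq V$.
\item If $M \sub E^V$ is a finite-dimensional subspace, then $(E_M)^V = \mcA_V M$.
\item If $M \sub E^V$ is a simple $\mcA_V$-submodule, then
\[
R_M = \{\zeta \in E_M : P_V\pi(g)\zeta = 0 \text{ for all } g \in G\}
\]
is the largest proper, closed, invariant subspace of $E_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). The operator $P_V\pi(g)P_V$ depends only on $VgV$. So $\mcA_V$ is
finite-dimensional, and hence closed in the weak operator topology. The product
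$P_V\pi(g)P_V\pi(h)P_V$ is a limit of convex combinations of the operators
$P_V\pi(gvh)P_V$, $v \in V$. Similarly, $P_U = P_VP_UP_V$ is a limit of convex
combinations of the $P_V\pi(u)P_V$, $u \in U$.

(ii). $P_V$ maps a dense subspace of $E_M$ onto the finite-dimensional space
$\mcA_V M$.

(iii). $R_M$ is closed and invariant, and $R_M \cap M = 0$. Let $E' \subsetneq E_M$ be
closed and invariant. By (ii), $P_VE' = E' \cap M$. This is a proper submodule of
$M$, so it is zero, and therefore $E' \sub R_M$.
\end{proof}

\section{Irreducible representations} \label{s:irred}

We need the following preliminary results from \cite[Section~2.2 and
Proposition~4.1]{Ts}. They do not depend on the classification proved there.

\begin{fact} \label{f:comm}
\leavevmode
\begin{enumerate}
\item If $W \leq G$ is open and $H = \Comm_G(W)$ is its commensurator, then
$[H : W] < \infty$ and $\Comm_G(H) = H$.
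\item If $H = \Comm_G(H)$ is open, then all $H$-orbits on $G/H$ other than $\{H\}$
are infinite.
\item For every parameter $(H, \sigma)$, the unitary representation
$\Ind_H^G(\sigma)$ is irreducible. Two of these are equivalent iff the parameters
are conjugate.
\end{enumerate}
\end{fact}

Part (ii) then also holds for the orbits of any finite index subgroup of $H$.

Fix a parameter $(H, \sigma)$ and let $N = \ker \sigma$. We identify the space $L$
of $\sigma$ with the space of functions supported on $H$, by $u \mapsto u(1)$. The
space $c_0(H, \sigma)$ is Asplund, so the projections $P_V$ are defined on it. If $V$
is open, a $V$-fixed element of $c_0(H, \sigma)$ vanishes on the infinite $V$-orbits
in $G/H$. As there are only finitely many orbits,
\begin{equation} \label{eq:fin}
c_0(H, \sigma)^V \text{ is finite-dimensional and consists of functions of finite
support on } G/H.
\end{equation}
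Further, $P_N$ fixes $L$ pointwise and preserves the space of functions vanishing on
$H$. By Fact~\ref{f:comm}~(ii), the latter space has no non-zero $N$-fixed vector.
Hence
\begin{equation} \label{eq:PN}
P_N u = 1_H u \quad \text{for all } u \in c_0(H, \sigma).
\end{equation}

The main step is to find a vector whose orbit can accumulate only at $0$.

\begin{lemma} \label{l:vector}
Let $\pi$ be an irreducible WAP representation on $E$. Then there is a non-zero
$\eta \in E$ with open stabilizer such that $P_U\zeta = 0$ whenever $U \leq G$,
$\zeta \in \pi(G)\eta$, and $\pi(U)\zeta$ is infinite.
\end{lemma}
\begin{proof}
Choose an open subgroup $V$, a vector $\xi \in E^V$, and $f \in E^*$ of norm $1$ such
that $f = f \circ P_V$ and $f(\xi) \neq 0$. The function $g \mapsto f(\pi(g)\xi)$ is
constant on double cosets of $V$, so its range $\Omega$ is finite. Let $Z$ be the
weak closure of $\pi(G)\xi$. With the weak topology, it is a compact Hausdorff
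space, and $f(\pi(g)\zeta) \in \Omega$ for all $g \in G$ and $\zeta \in Z$.

The common kernel of the functionals $f \circ \pi(g)$ is a proper, closed, invariant
subspace, so these functionals separate points. As $\Omega$ is finite, the norm
distances between distinct points of $Z$ are bounded away from $0$. It follows that
every point of $Z$ has an open stabilizer. It also follows that $Z$ is countable,
because $E$ is the closed span of $\pi(G)\xi$ and is thus separable.

The set $Z_1 = \{\zeta \in Z : f(\zeta) \neq 0\}$ is non-empty and, since $\Omega$ is
finite, compact. By Zorn's lemma, there is a set $Y \sub Z$ that is minimal among
the closed invariant sets meeting $Z_1$. The orbit of any non-zero $\zeta \in Y$
meets $Z_1$, so it is dense in $Y$. The set $Y \setminus \{0\}$ is non-empty,
countable, and open in $Y$. By the Baire category theorem, it contains a point
$\eta$ that is isolated in $Y$. Every dense orbit contains $\eta$, so
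$Y \setminus \{0\} = \pi(G)\eta$, and all points of this orbit are isolated in $Y$.

Now suppose that $\zeta \in \pi(G)\eta$ and $\pi(U)\zeta$ is infinite. This set has an
accumulation point in $Y$, which can only be $0$. Hence $P_U\zeta = P_U 0 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{l:asplund}, $\pi$ is WAP. Let $E$ be its space.

(i). Suppose that $\pi$ is irreducible, and take $\eta$ from Lemma~\ref{l:vector}.
Let $W$ be its stabilizer, $H = \Comm_G(W)$, and $N_0 = \bigcap_{h \in H} hWh^{-1}$.
By Fact~\ref{f:comm}~(i), $N_0$ is an open, normal subgroup of finite index in $H$.
The span of $\pi(H)\eta$ is a finite-dimensional representation of $H/N_0$. Choose an
irreducible subrepresentation $\sigma$ of it, on a subspace $L$, and give $L$ an
invariant inner product. Then $(H, \sigma)$ is a parameter.

If $g \notin H$ and $h \in H$, the $N_0$-orbit of $ghH$ is infinite. As $W \leq H$, so
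is the $N_0$-orbit of $\pi(gh)\eta$. Lemma~\ref{l:vector} now gives
\begin{equation} \label{eq:orth}
P_{N_0}\pi(g)L = 0 \quad \text{for all } g \notin H.
\end{equation}
The span $E_0$ of $\pi(G)L$ is dense and $P_{N_0}E_0 = L$, so $P_{N_0}E = L$. Since
$N_0$ is normal in $H$, $P_{N_0}$ commutes with $\pi(H)$. For $\zeta \in E$ and
$u \in \ell^1(H, \sigma)$, set
\[
q(\zeta)(g) = P_{N_0}\pi(g^{-1})\zeta, \qquad
j(u) = \sum_{gH \in G/H} \pi(g)u(g).
\]
Then $q(\zeta)$ is an $L$-valued function with
$q(\zeta)(gh) = \sigma(h)^{-1}q(\zeta)(g)$, and $q$ is equivariant and bounded for the
supremum norm. By \eqref{eq:orth}, $q$ sends $l \in L$ to the function supported on $H$
with value $l$ at $1$. So $q(E_0)$ consists of finitely supported functions, and
$q(E) \sub c_0(H, \sigma)$. By irreducibility, $q$ is injective. The map $j$ is a
bounded intertwiner whose range contains $E_0$, and $qj$ is the inclusion. Thus $\pi$
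is a completion of $(H, \sigma)$.

Conversely, let $\pi$ be a completion of $(H, \sigma)$. Regard $E$ as a subspace of
$c_0(H, \sigma)$, and let $N = \ker \sigma$. A non-zero, closed, invariant subspace
$E' \sub E$ contains some $u$ with $u(1) \neq 0$. By \eqref{eq:PN}, it contains the
non-zero vector $P_Nu \in L$, and hence all of $L$. So it contains all finitely
supported functions, and $E' = E$.

For uniqueness, suppose that $\pi$ is also a completion of $(H', \sigma')$. By
\eqref{eq:PN}, $P_N\pi(g)L = 0$ for $g \notin H$. By \eqref{eq:fin}, the image $L'$ of
$L$ in $c_0(H', \sigma')$ lies in the space $\ell^2(H', \sigma')$ of
$\rho = \Ind_{H'}^G(\sigma')$. All of the inclusions commute with $P_N$, so
$P_N\rho(g)L' = 0$ for $g \notin H$, while $P_N$ fixes $L'$. Therefore the spaces
$\rho(g)L'$, $gH \in G/H$, are pairwise orthogonal, and they span a copy of
$\Ind_H^G(\sigma)$ in $\rho$. By Fact~\ref{f:comm}~(iii), the two parameters are
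conjugate.

(ii). Choose an open $V$ and a non-zero $\xi \in E^V$. The finite-dimensional module
$\mcA_V\xi$ contains a simple submodule $M$, and $E_M/R_M$ is irreducible by
Lemma~\ref{l:hecke}~(iii).
\end{proof}

\begin{remark*}
If $\pi$ is unitary and irreducible, \eqref{eq:orth} says that the spaces $\pi(g)L$ are
pairwise orthogonal, so $\pi \cong \Ind_H^G(\sigma)$. A subquotient of a unitary
representation is a subrepresentation, so (ii) and Zorn's lemma give the
decomposition into irreducibles. This recovers \cite[Theorem~4.2]{Ts}.
\end{remark*}

\begin{remark*}
Some hypothesis on the space is necessary. Let $S_\infty$ act on
$E = \{u \in \ell^1(\N) : \sum_n u(n) = 0\}$. Subtracting from $u \neq 0$ its image
under a suitable transposition gives a non-zero multiple of some
$\delta_m - \delta_n$, so $E$ is irreducible. The vectors fixed by the pointwise
stabilizer of $n \geq 1$ points form a space of dimension $n - 1$. In a completion
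of a parameter, this dimension is $\binom{n}{k}\dim\sigma$ for a fixed $k$, by
\eqref{eq:fin} and the list of parameters in \cite[Section~5]{Ts}. So $E$ is not a
completion of any parameter.
\end{remark*}

\section{Complete reducibility} \label{s:cr}

We first give a criterion for a single representation.

\begin{prop} \label{p:cr}
For a WAP representation $\pi$ on $E$, the following are equivalent:
\begin{enumerate}
\item $\pi$ is completely reducible;
\item for all open $V \leq G$, $\xi \in E$, and $f \in E^*$, the function
$g \mapsto f(P_V\pi(g)P_V\xi)$ belongs to $B(G)$;
\item $\mcA_V(\pi)$ is semisimple for all open $V \leq G$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) $\Rightarrow$ (ii). The functions in question lie in the finite-dimensional space
of functions on $V \backslash G / V$. So for fixed $V$ and $f$, the vectors $\xi$ for
which the function is in $B(G)$ form a closed subspace, and we may assume that $\pi$
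is irreducible. Then $\pi$ is a completion of some $(H, \sigma)$. Let
$\rho = \Ind_H^G(\sigma)$. By \eqref{eq:fin}, $E^V = \ell^2(H, \sigma)^V$, and this
space is finite-dimensional. The operators $P_V\pi(g)$ and $P_V\rho(g)$ agree on it,
because both can be computed in $c_0(H, \sigma)$. If $b \in \ell^2(H, \sigma)^V$
represents the restriction of $f$, our function is $\langle \rho(g)P_V\xi, b \rangle$.

(ii) $\Rightarrow$ (iii). Fix $V$. The functions in (ii) span a finite-dimensional
space, so they are all coefficients $\langle \rho(g)a, b \rangle$ of one unitary
representation $\rho$. As they are constant on double cosets of $V$, we can replace
$a, b$ by $P_Va, P_Vb$. It follows that
\[
\sum_i \alpha_i P_V\rho(g_i)P_V = 0 \implies \sum_i \alpha_i P_V\pi(g_i)P_V = 0.
\]
In other words, the restriction homomorphism
$\mcA_V(\rho \oplus \pi) \to \mcA_V(\rho)$ is an isomorphism. Hence $\mcA_V(\pi)$ is a
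quotient of $\mcA_V(\rho)$. The latter is a finite-dimensional $C^*$-algebra, so both
are semisimple.

(iii) $\Rightarrow$ (i). Each $E^V$ is a sum of simple $\mcA_V$-modules $M$, and
$\bigcup_V E^V$ is dense. By Lemma~\ref{l:hecke}~(iii), it is enough to show that
$R_M = 0$ for each such $M$. Let $U \leq V$ be open. By semisimplicity, there is a
decomposition of $\mcA_U$-modules
\[
\mcA_U M = (E_M)^U = (R_M)^U \oplus M'.
\]
The element $P_V \in \mcA_U$ annihilates $R_M$, so $M = P_VM \sub M'$. Therefore
$\mcA_U M \sub M'$ and $(R_M)^U = 0$. As $U$ was arbitrary, $R_M = 0$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem~\ref{th:cr}]
(i) $\Rightarrow$ (ii) is clear.

(ii) $\Rightarrow$ (iii). Every weakly almost periodic function on $G$ has the form
$\phi(g) = f(\pi(g)\xi)$ for an isometric representation $\pi$ on a reflexive space
$E$ (Megrelishvili \cite[Theorem~5.1]{Me}). The functionals $f' \circ P_V$, with
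$f' \in E^*$ and $V$ open, form a weak$^*$ dense subspace of $E^*$. By reflexivity,
it is norm dense. Thus $\phi$ is a uniform limit of functions as in
Proposition~\ref{p:cr}~(ii), and these lie in $B(G)$.

(iii) $\Rightarrow$ (i). Let $\pi$ be a representation on an Asplund space, and let
$\phi$ be a function as in Proposition~\ref{p:cr}~(ii). As $\pi$ is WAP, $\phi$ is
weakly almost periodic. So for every $\eps > 0$, it is uniformly within $\eps$ of some
unitary coefficient $\langle \rho(g)a, b \rangle$. Since $\phi$ is constant on double
cosets of $V$, this remains true when $a$ and $b$ are replaced by points in the closed
convex hulls of their $V$-orbits, in particular by $P_Va$ and $P_Vb$. Hence $\phi$ is
in the closure of the finite-dimensional space of those elements of $B(G)$ that are
constant on double cosets of $V$. So $\phi \in B(G)$, and Proposition~\ref{p:cr}
applies.
\end{proof}

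For the last assertion of Theorem~\ref{th:cr}, we use a structure due to Hrushovski
(see Evans--Hubi\v{c}ka--Ne\v{s}et\v{r}il~\cite{EHN}): there is a countable graph
$\bX$ with oligomorphic automorphism group, in which all vertices have infinite
degree, and whose edges can be oriented so that at most two edges leave each
vertex. Producing a derivation from such an orientation is a familiar device for
trees, going back to Pytlik--Szwarc and Bo\.zejko--Fendler (see
\cite[Chapter~2]{Pi}).

\begin{prop}
The group $G = \Aut(\bX)$ has a representation on
$E = \ell^2(\bX) \oplus \ell^2(\bX)$ that is not completely reducible.
\end{prop}
\begin{proof}
Fix an orientation as above, and let $\lambda$ be the permutation representation. On
finitely supported functions, define $B\delta_z = \sum_{z \to w} \delta_w$ and
$T(a, b) = (a + Bb, b)$. Set $\pi(g) = T^{-1}(\lambda(g) \oplus \lambda(g))T$, that is,
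\[
\pi(g)(a, b) = \big(\lambda(g)a + (B_g - B)\lambda(g)b,\ \lambda(g)b\big),
\qquad B_g = \lambda(g)B\lambda(g)^{-1}.
\]
The operators $B$ and $B_g$ come from two orientations of the same graph. So the
matrix of $B_g - B$ is antisymmetric with entries $0, \pm 1$. It has at most four
non-zero entries in each column, and hence in each row. Thus $\|B_g - B\| \leq 4$,
and $\pi$ extends to a uniformly bounded action on $E$. It is continuous because
finitely supported vectors have open stabilizers. The vectors
$e_z = (-B\delta_z, \delta_z)$ satisfy $\pi(g)e_z = e_{g \cdot z}$.

Let $\acl(z)$ be the union of the finite orbits of the stabilizer $G_z$ on $\bX$.
These sets are finite and of bounded size. Choose $x$ with $|\acl(x)|$ maximal, and a
neighbor $y \notin \acl(x)$ of $x$. Then $x \notin \acl(y)$, for otherwise $\acl(y)$
would contain $\acl(x) \cup \{y\}$. So both $G_x \cdot y$ and $G_y \cdot x$ are
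infinite.

Suppose that $\pi$ is completely reducible. Let $V = G_x \cap G_y$ and
$K = \ell^2(\bX) \oplus 0$. By Proposition~\ref{p:cr}, $E^V = K^V \oplus M$ for some
$\mcA_V$-module $M$. Both $P_{G_x}$ and $P_{G_y}$ lie in $\mcA_V$, so they respect this
decomposition. Let $(a, 0)$ be the component of $e_x$ in $K^V$. As $e_x$ is fixed by
$G_x$, so is $a$, and hence $a(y) = 0$.

On the other hand, $z \to y$ for all but at most two $z \in G_y \cdot x$. So a sequence
of distinct vectors $e_z$, $z \in G_y \cdot x$, converges weakly to some $(a', 0)$ with
$a'(y) = -1$. Then $P_{G_y}e_x = (P_{G_y}a', 0)$. This vector lies in $K^V$, so it
equals $(P_{G_y}a, 0)$. As $P_{G_y}$ does not change the value of a function at $y$,
we obtain $a(y) = -1$, a contradiction.
\end{proof}

\section{Roelcke precompact groups that are not of type I} \label{s:typeI}

In this section, all representations are unitary, and $\mcH(\sigma)$ denotes the space
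of $\sigma$. We deduce Theorem~\ref{th:typeI} from the following transfer principle.

\begin{theorem} \label{th:transfer}
Let $\Gamma$ be a Polish group that admits a continuous homomorphism onto $\Z^d$ with
Roelcke precompact kernel. Then there is a Roelcke precompact Polish group $G$ and,
for each representation $\sigma$ of $\Gamma$, a representation $\tilde\sigma$ of $G$ on
$L^2([0,1]^d) \otimes \mcH(\sigma)$, such that the intertwiners from $\tilde\sigma$ to
$\tilde\tau$ are exactly the operators $1 \otimes Q$, where $Q$ intertwines $\sigma$
and $\tau$.
\end{theorem}

Let $(X, \mu)$ be the unit interval with Lebesgue measure. For $S \in \Aut^*(\mu)$,
define the \emph{derivative} $r_S$ by $\mu(SA) = \int_A r_S \, d\mu$, so that
$r_{ST} = (r_S \circ T)\,r_T$. The group $\Aut^*(\mu)$ is Polish in the strong operator
topology of its Koopman representation, and $S \mapsto r_S \in L^1(\mu)$ is continuous.
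For a Polish group $\Gamma$, let $L^0(\Gamma)$ be the group of measurable maps
$X \to \Gamma$, with the topology of convergence in measure. Let $W(\Gamma)$ be the
Polish semidirect product of $\Aut^*(\mu)$ and $L^0(\Gamma)$, with multiplication
\[
(S, c)(T, c') = \big(ST, (c \circ T)\,c'\big).
\]
We call $r_S$ the derivative of $(S, c)$, and $c$ its \emph{label}.

The next lemma rests on a simple observation: a derivative can be very large only on
a small set, and very small only on a set whose image is small. Its last two steps
adapt the known Roelcke precompactness of $L^0(N) \rtimes \Aut(\mu)$ \cite{Ib2}.

\begin{lemma} \label{l:roelcke}
Let $\Delta$ be a Polish group, and let $\chi \colon \Delta \to \Z$ be a continuous,
surjective homomorphism with Roelcke precompact kernel $N$. Then the closed subgroup
\[
K = \{(S, c) \in W(\Delta) : r_S = 2^{\chi \circ c}\}
\]
is Roelcke precompact.
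\end{lemma}
\begin{proof}
Fix $t \in \Delta$ with $\chi(t) = 1$, and a symmetric neighborhood $U$ of the identity
in $K$. There are $\eps \in (0, 1)$, a finite measurable partition $\mcP$ of $X$, and
an open neighborhood $O$ of $1$ in $N$ such that $U$ contains:
\begin{itemize}
\item all $(S, c) \in K$ with $Sx = x$ and $c(x) = 1$ off a set of measure at most
$\eps$;
\item all $(S, 1)$ such that $S$ preserves $\mu$ and each member of $\mcP$;
\item all $(\id, c)$ such that $c$ takes values in $O$.
\end{itemize}
By the first item, $g' \in gU$ whenever $g, g' \in K$ agree off a set of measure at most
$\eps$. We will find a finite $F$ with $K = U^3FU^4$. As $U$ is arbitrary, this
suffices.

\emph{Step 1.} Let $K_0$ consist of the elements of $K$ whose derivative takes values
in $[\eps/2, 2/\eps]$. We show that $K = UK_0U$. Given $g = (S, c) \in K$, choose
$B \sub X$ of measure $\eps$ such that the values of $r_S$ on $B$ are at least as large
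as its values off $B$. Since $\int r_S \, d\mu = 1$, we have $\eps \leq \mu(SB) \leq 1$,
and $r_S \leq 1/\eps$ off $B$. Let $k \geq 0$ satisfy
$2^k \leq \mu(SB)/\eps < 2^{k+1}$. Split $B = B_1 \sqcup B_2$ so that
\[
2^k\mu(B_1) + 2^{k+1}\mu(B_2) = \mu(SB).
\]
There is then a non-singular bijection $B \to SB$ with derivative $2^k$ on $B_1$ and
$2^{k+1}$ on $B_2$. Use it, with the labels $t^k$ and $t^{k+1}$, to redefine $g$ on $B$.
The result is an element $g_1 \in gU$ whose derivative lies between $\min(r_S, 1)$ and
$2/\eps$. In particular, the derivative of $g_1^{-1}$ is at least $\eps/2$. The same
operation applied to $g_1^{-1}$ produces an element of $K_0 \cap g_1^{-1}U$. As $K_0$
and $U$ are symmetric, $g \in UK_0U$.

\emph{Step 2.} For $k \in \Z$, put $O_k = O \cap t^kOt^{-k}$, and choose a finite
$F_k \sub N$ with $N = O_kF_kO_k$. Then $Nt^k = OF_kt^kO$. Hence there is a finite
$\Phi \sub \Delta$ such that the labels of all elements of $K_0$ take values in
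$O\Phi O$. If $D$ is countable and dense in $O$, then $O\Phi O = O\Phi D$. So for
$(S, c) \in K_0$, we can write $c = o_1\phi\,o_2$ with $o_1, o_2 \colon X \to O$ and
$\phi \colon X \to \Phi$ measurable. Then
\[
(S, c) = (\id, o_1 \circ S^{-1})\,(S, \phi)\,(\id, o_2).
\]
Thus $K_0 \sub UK_1U$, where $K_1$ consists of the elements of $K$ with $\Phi$-valued
labels.

\emph{Step 3.} For $g = (S, c) \in K_1$ and
$i = (P, P', \phi) \in \mcP \times \mcP \times \Phi$, let
\[
C_i(g) = \{x \in P : Sx \in P',\ c(x) = \phi\}.
\]
The vectors $(\mu(C_i(g)))_i$ form a bounded subset of a finite-dimensional space. So
there is a finite $F \sub K_1$ such that for each $g' = (S', c') \in K_1$, some
$g = (S, c) \in F$ satisfies
\[
\sum_i |\mu(C_i(g)) - \mu(C_i(g'))| \leq \eps.
\]
Choose $D_i \sub C_i(g)$ and $D_i' \sub C_i(g')$, both of measure
$\min(\mu(C_i(g)), \mu(C_i(g')))$. There is a measure-preserving $T_1$ that preserves
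each member of $\mcP$ and maps every $D_i'$ onto $D_i$. For $i = (P, P', \phi)$, the
derivatives of $S$ on $D_i$ and of $S'$ on $D_i'$ both equal $2^{\chi(\phi)}$. So
$S'T_1^{-1}S^{-1}$ restricts to a measure-preserving bijection $SD_i \to S'D_i'$ between
subsets of $P'$. These restrictions extend jointly to a measure-preserving $T_2$ that
preserves each member of $\mcP$. Now $(T_2, 1)\,g\,(T_1, 1)$ agrees with $g'$ on
$\bigcup_i D_i'$, whose complement has measure at most $\eps$. Hence $K_1 \sub UFU^2$,
and the three steps together give $K = U^3FU^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}]
We argue by induction on $d$. For $d = 0$, take $G = \Gamma$. For $d \geq 1$, write the
given homomorphism as $(\chi, \psi) \colon \Gamma \to \Z \times \Z^{d-1}$, and consider
the closed subgroup
\[
\Gamma^\sharp = \{(S, c) \in W(\Gamma) : r_S = 2^{\chi \circ c} \text{ and }
\psi \circ c \text{ is a.e.\ constant}\}.
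\]
The constant value of $\psi \circ c$ defines a continuous homomorphism
$\Gamma^\sharp \to \Z^{d-1}$. It is onto, as one sees by taking $S = \id$ and constant
labels in $\ker \chi$. Its kernel is Roelcke precompact by Lemma~\ref{l:roelcke},
applied to $\Delta = \ker \psi$. So the induction hypothesis applies to
$\Gamma^\sharp$.

A representation $\sigma$ of $\Gamma$ gives a representation $\sigma^\sharp$ of
$\Gamma^\sharp$ on $L^2(X, \mcH(\sigma)) = L^2(X) \otimes \mcH(\sigma)$ by
\[
\big(\sigma^\sharp(S, c)f\big)(Sx) = r_S(x)^{-1/2}\,\sigma(c(x))f(x).
\]
This is the product of the Koopman operator of $S$ and multiplication by
$\sigma \circ c$, so it is unitary and depends continuously on $(S, c)$. It remains to
show that the intertwiners from $\sigma^\sharp$ to $\tau^\sharp$ are the $1 \otimes Q$
with $Q$ intertwining $\sigma$ and $\tau$. Since
$(\sigma \oplus \tau)^\sharp = \sigma^\sharp \oplus \tau^\sharp$, this follows from the
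equality of commutants
\begin{equation} \label{eq:commutant}
\sigma^\sharp(\Gamma^\sharp)' = 1 \otimes \sigma(\Gamma)' \quad \text{for all } \sigma.
\end{equation}

The inclusion $\supseteq$ is clear. For the other one, fix $t \in \ker \psi$ with
$\chi(t) = 1$. Given $B \sub X$ of positive measure and $k \in \Z$, split
$B = B_1 \sqcup B_2$ with $\mu(B_2) = 2^k\mu(B_1)$. Let $S_{B,k}$ be the identity off $B$
and exchange $B_1$ and $B_2$, with derivative $2^k$ on $B_1$ and $2^{-k}$ on $B_2$.
Together with the label equal to $t^k$ on $B_1$, to $t^{-k}$ on $B_2$, and to $1$
elsewhere, it defines an element $g_k \in \Gamma^\sharp$. If $f$ and $f'$ are pointwise
bounded by $1$, then
\[
\big|\langle \sigma^\sharp(g_k)f, f' \rangle - \langle 1_{X \setminus B}f, f' \rangle\big|
\leq 2^{k/2}\mu(B_1) + 2^{-k/2}\mu(B_2) \leq 2^{1 - k/2}.
\]
Letting $k \to \infty$, we see that $\sigma^\sharp(\Gamma^\sharp)''$ contains
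$L^\infty(X) \otimes 1$. It also contains the Koopman operators of all
measure-preserving transformations. As $L^\infty(X)$ is maximal abelian and these
transformations act ergodically, every element of $\sigma^\sharp(\Gamma^\sharp)'$ has
the form $1 \otimes Q$.

Finally, let $\gamma \in \Gamma$ and $k = \chi(\gamma)$, and take $B = X$. With the label
equal to $\gamma$ on $B_1$ and to $\gamma t^{-2k}$ on $B_2$, the map $S_{X,k}$ defines an
element of $\Gamma^\sharp$. If $1 \otimes Q$ commutes with its image, then testing on
functions supported in $B_1$ shows that $Q$ commutes with $\sigma(\gamma)$. This proves
\eqref{eq:commutant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:typeI}]
Let $\omega \in \T$ have infinite order, and let $\Gamma = \T \times \Z^2$ with the product
\[
(z, m, n)(z', m', n') = (zz'\omega^{nm'},\ m + m',\ n + n').
\]
It maps onto $\Z^2$ with compact kernel. Let $G$ be the group given by
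Theorem~\ref{th:transfer}. For every representation $\sigma$ of $\Gamma$, the commutant of
$\tilde\sigma$ is $1 \otimes \sigma(\Gamma)'$, so
\begin{equation} \label{eq:vN}
\tilde\sigma(G)'' = \mathcal B\big(L^2([0,1]^2)\big) \mathbin{\bar\otimes} \sigma(\Gamma)''.
\end{equation}
Any two unitaries with $vu = \omega uv$ define a representation
$\sigma(z, m, n) = zu^mv^n$ of $\Gamma$.

The unitaries $u\delta_{m,n} = \delta_{m+1,n}$ and
$v\delta_{m,n} = \omega^m\delta_{m,n+1}$ on $\ell^2(\Z^2)$ give the trace representation
of the irrational rotation algebra, and they generate a factor of type
$\mathrm{II}_1$. By \eqref{eq:vN}, the corresponding $\tilde\sigma$ is a factor
representation of type $\mathrm{II}_\infty$. In particular, neither $\Gamma$ nor $G$ is of
type~I. By Glimm's theorem \cite{Gl}, a second countable, locally compact group that is
not of type~I has a factor representation of type $\mathrm{III}$. This applies to
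$\Gamma$, and by \eqref{eq:vN}, $G$ has one too.

For $w \in \T$, define $\sigma_w$ on $\ell^2(\Z)$ by $u\delta_k = \delta_{k+1}$ and
$v\delta_k = w\omega^k\delta_k$. The eigenvalues of $v$ are simple and $u$ permutes the
eigenlines transitively, so $\sigma_w$ is irreducible. The set of eigenvalues is
$w\omega^\Z$, and powers of the shift intertwine the $\sigma_w$ with the same set. Hence
$\sigma_w \cong \sigma_{w'}$ iff $w' \in w\omega^\Z$. By Theorem~\ref{th:transfer}, the
representations $\pi_w = \tilde\sigma_w$ are irreducible and satisfy the same
equivalences. For each $g \in G$, the map $w \mapsto \pi_w(g)$ is strongly continuous by
dominated convergence.
\end{proof}

\begin{remark*}
The remaining type, $\mathrm{II}_1$, cannot occur for any Roelcke precompact group $G$.
The unitary group of a finite factor has a basis of conjugation-invariant neighborhoods
$U$ of the identity, and for those, $UFU = FU^2$. So the image of $G$ in such a unitary
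group has compact closure, and by the Peter--Weyl theorem, it generates an algebra of
type~I.
\end{remark*}

The arguments above leave the following problems undecided.

\smallskip \noindent \textbf{Questions:}
\begin{enumerate}
\item[(1)] Let $G$ be a closed oligomorphic group that is Eberlein. Is every
representation of $G$ on a Hilbert space similar to a unitary one?
\item[(2)] Is every separable unitary representation of a Roelcke precompact Polish group
a direct integral of continuous irreducible representations? Can such a representation
generate a factor that is not injective?
\end{enumerate}

\end{document}
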